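\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{crl}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dgh}{\mathrm{d}_{\rm GH}}
\newcommand{\dghp}{\mathrm{d}_{\rm GHP}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\Gl}{\operatorname{Gl}}
\newcommand{\eps}{\varepsilon}

\title{Unordered trees are within logarithmic distance of the CRT}
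\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a uniform rooted unordered tree with $n$ vertices and out-degrees in a prescribed set can be coupled with the Brownian continuum random tree so that, after rescaling, their Gromov-Hausdorff-Prokhorov distance is $O(\log n/\sqrt n)$, with exponential tails. This rate is optimal for every set of degrees. For binary trees and for unrestricted trees, it is also optimal for the Gromov-Hausdorff distance. The proof uses a recursive splitting of forests which matches masses exactly.
\end{abstract}

\section{Introduction}

Aldous \cite{Ald93} showed that critical Galton-Watson trees with finite variance, conditioned to be large, converge after rescaling to the Brownian Continuum Random Tree (CRT). Marckert and Miermont \cite{MM11} obtained the same limit, in the Gromov-Hausdorff sense, for uniform unordered binary trees. Their theorem has since been extended in several directions. Haas and Miermont \cite{HM12} proved Gromov-Hausdorff-Prokhorov convergence when the out-degrees lie in $\{0,k\}$, $\{0,\dots,k\}$ or $\Z_+$. Panagiotou and Stufler \cite{PS18} proved Gromov-Hausdorff convergence for arbitrary sets of out-degrees, and Stufler \cite{Stu19} treated unrooted trees.

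These theorems give no speed of convergence. Precise estimates exist for single parameters, notably the height and diameter of binary unordered trees \cite{BF12}, but we know of none for the whole metric space. For random walks, the optimal answer is the theorem of Koml\'os, Major and Tusn\'ady \cite{KMT}: the first $n$ steps can be kept within $O(\log n)$ of a Brownian motion. This applies to the few families of trees whose contour is itself a conditioned walk, such as uniform plane trees. For other Galton-Watson trees, one can compare the height process with the \L ukasiewicz walk, as Marckert and Mokkadem \cite{MMo03} do, but this comparison costs $n^{1/4+o(1)}$.

The goal of this article is to show that the error is in fact of order $\log n$, for unordered trees with any degree restriction, and that this cannot be improved.

\subsection{Unordered trees}

Fix a set $\Omega\subset\Z_+$ containing $0$ and an integer at least $2$, and let $\Delta=\gcd\Omega$. We write $\bT_n$ for a uniform rooted, unordered, unlabeled tree with $n$ vertices and out-degrees in $\Omega$. It is understood that $n\ge2$ and that such trees exist, which holds for all large $n\equiv1\bmod\Delta$. We will use the following description of $\bT_n$.

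\begin{prp}[{\cite[Sections 4 and 5]{PS18}}]\label{prp:PS}
There is a random pair $(\xi,\mathfrak d)$, where $\xi\in\Z_+$ and $\mathfrak d$ is a finite forest with $\zeta$ vertices, with the following properties. The variables $\xi,\zeta$ have exponential tails, $\EE\xi=1$ and $\sigma^2=\operatorname{Var}\xi>0$. Consider a Galton-Watson tree in which each vertex $v$ receives an independent copy $(\xi_v,\mathfrak d_v)$ of this pair and has $\xi_v$ children, and join the roots of $\mathfrak d_v$ to $v$. The resulting tree has out-degrees in $\Omega$. It has $n$ vertices with probability of order $n^{-3/2}$, and on this event it is distributed as $\bT_n$.
\end{prp}

The Galton-Watson tree consists of the fixed points of a random automorphism. If $\Omega=\{0,2\}$ then $\xi\in\{0,2\}$, and if $\Omega=\Z_+$ then $\xi$ is Poisson with mean $1$. We set
\begin{equation}\label{eq:const}
c_\Omega=\frac\sigma2\sqrt{1+\EE\zeta}\,,\qquad
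\alpha_\Omega=1-\frac{2\,\EE[\xi(\xi-1)(\xi-2)]}{3\sigma^4}\,.
\end{equation}
Thus $\alpha_{\{0,2\}}=1$ and $\alpha_{\Z_+}=1/3$.

\subsection{The Brownian continuum random tree}

A continuous function $f$ on a compact interval defines a pseudo-distance
$$d_f(s,s')=f(s)+f(s')-2\min_{[s\wedge s',s\vee s']}f\,.$$
The quotient space $\TT_f$ is an $\R$-tree, which carries the image of Lebesgue measure. The CRT is $\TT_\ee$, where $\ee$ is the normalized Brownian excursion. (In \cite{MM11} this name is given to $\TT_{2\ee}$.)

A finite connected graph carries its graph distance $d$ and the uniform probability on its vertices. We write $aX$ for the space $X$ with distances multiplied by $a$. The Gromov-Hausdorff distance $\dgh$ is the infimum, over isometric embeddings into a common space, of the Hausdorff distance. The Gromov-Hausdorff-Prokhorov distance $\dghp\ge\dgh$ is the infimum of the maximum of the Hausdorff and Prokhorov distances. If a correspondence supports a coupling of the two measures, then $\dghp$ is at most its distortion \cite[Section 6]{Mie09}.

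\subsection{Main results}

\begin{thm}\label{thm:main}
There are $C,c>0$, depending only on $\Omega$, such that the following holds for every $n$. One can construct on the same probability space the tree $\bT_n$, an excursion $\ee$, and an enumeration $v_0,\dots,v_{n-1}$ of the vertices of $\bT_n$ starting with the root, in such a way that
$$D_n=\sup_{s,s'\in[0,1]}\Big|c_\Omega\,d\big(v_{\lceil(n-1)s\rceil},v_{\lceil(n-1)s'\rceil}\big)-\sqrt n\,d_\ee(s,s')\Big|$$
satisfies $\PP(D_n>C\log n+x)\le Ce^{-cx}$ for all $x\ge0$. In particular,
\begin{equation}\label{eq:GHP}
\PP\left(\dghp\Big(\frac{c_\Omega}{\sqrt n}\bT_n,\TT_\ee\Big)>\frac{C\log n+x}{\sqrt n}\right)\le Ce^{-cx}\,,\qquad x\ge0\,.
\end{equation}
\end{thm}

\begin{thm}\label{thm:lower}
{\rm(i)} For every $a>0$ there is $c>0$ such that almost surely, for all large $n$, every connected graph $H$ with $n$ vertices satisfies
$$\dghp\Big(\frac a{\sqrt n}H,\TT_\ee\Big)\ge\frac{c\log n}{\sqrt n}\,.$$
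{\rm(ii)} If $\alpha_\Omega\ne0$, there is $c>0$ such that, under any couplings of $\bT_n$ and $\ee$,
$$\PP\left(\dgh\Big(\frac{c_\Omega}{\sqrt n}\bT_n,\TT_\ee\Big)<\frac{c\log n}{\sqrt n}\right)\longrightarrow0\,.$$
\end{thm}

Together, these statements identify the speed of convergence.

\begin{crl}\label{crl}
For every $\Omega$, the L\'evy-Prokhorov distance between the laws of $c_\Omega n^{-1/2}\bT_n$ and $\TT_\ee$, computed with respect to $\dghp$, is of exact order $\log n/\sqrt n$. The same holds with respect to $\dgh$ if $\alpha_\Omega\ne0$, and in particular for binary trees.
\end{crl}

The upper bound is \eqref{eq:GHP} with $x$ a large multiple of $\log n$. The lower bound follows from Theorem \ref{thm:lower} and Strassen's theorem. A binary tree with $n$ leaves has $2n-1$ vertices, so the case $\Omega=\{0,2\}$ is the sharp form of \cite[Theorem 1]{MM11}, whose constant $\mathbf c$ equals $2c_{\{0,2\}}$.

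\subsection{Contents of the paper and strategy of the proof of Theorem \ref{thm:main}}

We work with a forest of given mass, planted along a segment of given length. In Section \ref{sec:split} we pick a uniform point of the forest and deal out the subtrees along its ancestral line alternately to the left and to the right. This cuts the forest into two conditionally independent forests of the same kind, planted on two sides of a tripod. Dealing alternately is legitimate because our trees are unordered. It avoids the fluctuations, of order $n^{1/4}$, that a random choice of sides would create.

Section \ref{sec:local} gives local limit theorems for the masses of forests. In Section \ref{sec:cont} we cut a Brownian forest at the same mass as the discrete one. The resulting tripod is a function of a Gaussian vector in $\R^3$. This allows us to couple the two tripods with an error that does not grow with the mass (Proposition \ref{prp:step}), which is the main step. Section \ref{sec:proof} adds up these errors by induction, and Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

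Several ideas come from earlier work. Coupling by repeated bisection is due to \cite{KMT}, and an induction on exponential moments was used for random walks by Chatterjee \cite{Cha12}. Cutting the CRT recursively at random points goes back to Aldous \cite{Ald94}. Our Gaussian coupling is F\"ollmer's \cite{Fol85}; see also \cite{Leh13}.

Throughout, $C,c$ and the constants in $O(\cdot)$ depend only on the model, and may change from line to line.

\section{Splitting trees}\label{sec:split}

\subsection{Galton-Watson trees with masses}

Let $(\xi,m)$ be a random pair in $\Z_+^2$. Consider the Galton-Watson tree whose vertices receive independent copies $(\xi_v,m_v)$. The vertex $v$ has $\xi_v$ children and carries $m_v$ \emph{units}. The \emph{mass} of a tree is its total number of units. We assume that
\begin{itemize}
\item[(H1)] $\xi$ and $m$ have exponential tails, $\EE\xi=1$ and $\sigma^2=\operatorname{Var}\xi>0$;
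\item[(H2)] $m\ge1$ whenever $\xi\ge1$;
\item[(H3)] the mass of the tree takes each large enough integer value with positive probability.
\end{itemize}
By (H2), a tree of mass zero is a single vertex. Set $\kappa=\frac\sigma2\sqrt{\EE m}$. Theorem \ref{thm:main} will follow from the next statement.

\begin{thm}\label{thm:GW}
There are $\gamma,C,J>0$ such that the tree conditioned to have mass $n\ge1$ can be coupled with $\ee$ and with a numbering of its units so that
$$\EE\exp\Big(\gamma\sup_{s,s'\in[0,1]}\big|\kappa\,d(v(s),v(s'))-\sqrt n\,d_\ee(s,s')\big|\Big)\le Cn^J\,.$$
Here $v(0)$ is the root, and for $s>0$ the vertex $v(s)$ carries the unit numbered $\lceil ns\rceil$.
\end{thm}

Taking $m=\xi/\gcd(\operatorname{supp}\xi)$, this covers critical Galton-Watson trees with exponential tails conditioned on their number of vertices.

\subsection{Trees and bushes}

Let $F(z,y)=\EE[z^my^\xi]$. The generating function of the mass satisfies $T(z)=F(z,T(z))$. Conditioning the mass to be positive gives $T_+=(T-T(0))/(1-T(0))$.

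A \emph{bush} is a random tree whose root has $k-1$ children and $j$ units with probability $k\,\PP(\xi=k,m=j)$, the children bearing independent Galton-Watson trees. Its mass is positive, with generating function $Y(z)=F_y(z,T(z))$.

\begin{lmm}\label{lem:sing}
For some $R>1$, the function $T$ has a bounded analytic extension to $\{|z|<R\}\setminus[1,R)$. The function $w\mapsto T(e^{-w^2/2})$, $w>0$, extends analytically to a neighborhood of $0$, where it equals $1-w\sqrt{\EE m}/\sigma+O(w^2)$.
\end{lmm}

\begin{proof}
The function $F$ is analytic on a polydisc with radii larger than $1$. Near $(w,y)=(0,1)$, we have $F(e^{-w^2/2},y)-y=\frac12\sigma^2(y-1)^2-\frac12\EE[m]w^2$, up to terms of order three. The zero set thus consists of two analytic curves, and $T$ follows the one with $y<1$ for $w>0$. If $|z|=1$ and $z\neq1$, then $|T(z)|<1$ by (H3). Hence $|F_y(z,T(z))|<1$, and the implicit function theorem extends $T$ across $z$.
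\end{proof}

We call \emph{letter} a series $G(z)=\EE[T_+(z)^az^b]$, where $(a,b)$ is a random pair in $\Z_+^2$ with exponential tails, $a+b\ge1$ and $\EE a>0$. A letter has no constant term. It has the two analyticity properties of Lemma \ref{lem:sing}, and
\begin{equation}\label{eq:letter}
G(e^{-w^2/2})=\exp(-\lambda_Gw+O(w^2))
\end{equation}
for a number $\lambda_G>0$, called its \emph{length}. Both $T_+$ and $Y$ are letters, and $\lambda_Y=2\kappa$.

Differentiating $T=F(z,T)$ gives $zT'=zF_z/(1-Y)$. Consequently, for $G\in\{T_+,Y\}$,
\begin{equation}\label{eq:point}
zG'(z)=\omega_{G,0}\Pi_{G,0}(z)+\omega_{G,1}\Pi_{G,1}(z)\sum_{h\ge1}Y(z)^{h-1}\,,
\end{equation}
where the $\Pi$'s are letters and the $\omega$'s are positive constants. Explicitly, the two products $\omega\Pi$ are $zF_z/(1-T(0))$ and $zF_zF_y/(1-T(0))$ for $G=T_+$. They are $zF_{yz}$ and $zF_zF_{yy}$ for $G=Y$. All derivatives are taken at $(z,T(z))$. Setting $z=1$, we find in both cases
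\begin{equation}\label{eq:omega}
\omega_{G,1}=2\kappa\lambda_G\,.
\end{equation}

Formula \eqref{eq:point} describes a tree or a bush with a marked unit at height $h$. The interior vertices of the path from the root to the mark are the roots of $h-1$ bushes. The letter $\Pi$ accounts for the endpoints of the path, which carry $b\ge1$ units and have $a$ subtrees of positive mass off the path.

\subsection{Forests and combs}

A \emph{word} is a finite sequence of letters $\bG=(G_1,\dots,G_\ell)$. Its length is $L=\sum_j\lambda_{G_j}$, and we write
$$Q_n(\bG)=[z^n]\prod_jG_j(z)\,,\qquad p_i=\sum_{j<i}\lambda_{G_j}\,.$$
A \emph{state} is a pair $(\bG,n)$ with letters in $\{T_+,Y\}$ and $Q_n(\bG)>0$. This forces $L\le Cn$. The \emph{forest} $\FF$ of the state is a sequence of independent components, conditioned to have total mass $n$. The $j$-th component is a tree of positive mass or a bush, according to $G_j$. We give each edge length $\kappa$, and plant the $j$-th component at the point $p_j$ of the segment $[0,L]$.

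A \emph{comb} on a set $I$ is a triple $\KK=(\pi,\eta,d)$ of functions $\pi,\eta:I\to\R$ and $d:I^2\to\R$. The comb $\KK(\FF)$ of a planted forest is defined on its units: $\pi$ is the projection onto the segment, $\eta$ is the distance to the segment, and $d$ is the distance in the planted forest. Once the units are numbered, we view $\KK(\FF)$ as a comb on $(0,n]$ through $s\mapsto\lceil s\rceil$. Two combs on the same set are compared by the metric
$$\dis(\KK,\KK')=\max\Big(\sup_I\big(|\pi-\pi'|+|\eta-\eta'|\big),\ \tfrac12\sup_{I^2}|d-d'|\Big)\,.$$

We need two operations on combs. First, $b\cdot\KK$ is obtained by placing before $\KK$ a set of $b$ new units, or an interval of length $b$, at the origin of the segment. The new points have $\pi=\eta=0$. They are at distance $0$ from each other, and at distance $\pi(s)+\eta(s)$ from an old point $s$. This operation does not increase $\dis$.

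Second, let $\KK_A,\KK_B$ be combs on $I_A,I_B$, and let $p,r\ge0$. Picture a segment with a branch of length $r$ attached at the point $p$. We lay $\KK_A$ along the segment up to $p$ and then up the branch. We lay $\KK_B$ down the branch and then along the rest of the segment. Formally, set $\chi=\pi_A-p$ on $I_A$ and $\chi=r-\pi_B$ on $I_B$, with positive and negative parts $\chi^\pm$. The comb $\Gl_{p,r}(\KK_A,\KK_B)$ on $I_A\sqcup I_B$ is given by
$$(\pi,\eta,d)=(p-\chi^-,\eta_A+\chi^+,d_A)\text{ on }I_A\,,\qquad(\pi,\eta,d)=(p+\chi^-,\eta_B+\chi^+,d_B)\text{ on }I_B\,,$$
and, for $s\in I_A$ and $s'\in I_B$, by
$$d(s,s')=d(s',s)=\eta_A(s)+\eta_B(s')+|\chi^+(s)-\chi^+(s')|+\chi^-(s)+\chi^-(s')\,.$$
Combs on intervals are glued by placing the intervals end to end. The map $\chi\mapsto(\chi^+,\chi^-)$ is an isometry for the $\ell^1$ norm, so
\begin{equation}\label{eq:glue}
\dis\big(\Gl_{p,r}(\KK_A,\KK_B),\Gl_{p',r'}(\KK_A',\KK_B')\big)\le\max\big(\dis(\KK_A,\KK_A'),\dis(\KK_B,\KK_B')\big)+2|p-p'|+2|r-r'|\,.
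\end{equation}
The factor $1$ in front of the maximum is what allows us to iterate this bound.

\subsection{Splitting a forest}\label{sec:splitforest}

Let $\FF$ be the forest of a state $(\bG,n)$ with $n\ge1$, and mark a uniform unit. Say that it lies in the $i$-th component, and let $o_0,\dots,o_h$ be the path from the root of this component to the vertex carrying it. Let $a,b$ be as after \eqref{eq:omega}. We form two forests.
\begin{itemize}
\item $\FF_A$ consists of the components $1,\dots,i-1$, followed by the bushes rooted at the $o_j$ with $0<j<h$ and $j$ even, in increasing order of $j$.
\item $\FF_B$ consists, in this order, of the subtrees of positive mass hanging from $o_h$; the bushes with $j$ odd, in decreasing order of $j$; the subtrees of positive mass hanging from $o_0$ off the path, if $h\ge1$; and the components $i+1,\dots,\ell$.
\end{itemize}
Let $t\in\{0,\dots,n-1\}$ be the mass of $\FF_A$, and let $u=n-t$. Then $\FF_B$ has mass $u-b$. We call \emph{data} of the splitting the triple $(i,h,t)$, together with the masses of $o_0$ and $o_h$, their numbers of children, and the list of their subtrees off the path that have positive mass. By \eqref{eq:point}, conditionally on the data, $\FF_A$ and $\FF_B$ are independent and each is the forest of its own state.

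Let $\bA_{ih}$ be the word of $\FF_A$. Let $\bB_{ih}$ be the word made of $\Pi_{G_i,h\wedge1}$, one letter $Y$ for each odd bush, and $G_{i+1},\dots,G_\ell$. With $\omega_{ih}=\omega_{G_i,h\wedge1}$, formula \eqref{eq:point} gives
\begin{equation}\label{eq:law}
\PP(i,h,t)=\frac{\omega_{ih}\,Q_t(\bA_{ih})\,Q_u(\bB_{ih})}{n\,Q_n(\bG)}\,.
\end{equation}
Since $\lambda_Y=2\kappa$, these two words have lengths
\begin{equation}\label{eq:lengths}
x_{ih}=p_i+\kappa h+O(1)\,,\qquad y_{ih}=L-p_i+\kappa h+O(1)\,.
\end{equation}
The word of $\FF_B$ has length $y_{ih}+O(1+a)$.

\begin{lmm}\label{lem:discrete}
For a suitable bijection between the two index sets,
$$\dis\Big(\KK(\FF),\ \Gl_{p_i,\kappa h}\big(\KK(\FF_A),\,b\cdot\KK(\FF_B)\big)\Big)\le C(a+b)\,.$$
\end{lmm}

\begin{proof}
Both combs are obtained by attaching the components of $\FF_A$ and $\FF_B$, and $b$ further units, to a segment with a branch of length $\kappa h$ at $p_i$. Consecutive bushes of the same parity are at distance $2\kappa=\lambda_Y$. Hence each component is attached in the two combs at points that are $O(1+a)$ apart.

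The only other difference is that, when $h\ge1$, the $b_0\le b$ units of $o_0$ sit at the tip of the branch in the second comb. By (H2), we can select one unit on each of $o_1,o_3,\dots$ with index less than $h$. In the first comb, list the $b_0$ units of $o_0$ and then the selected units. In the second comb, list the selected units and then the $b_0$ units moved to the tip. Matching the two lists term by term displaces each unit by $O(a+b)$. All other units are matched with themselves.
\end{proof}

\section{Local limit theorems for forests}\label{sec:local}

Fix a small $c_0>0$. For each of the four letters $\Pi$ in \eqref{eq:point}, let $\widetilde\Pi$ be the letter obtained by biasing the law of $(a,b)$ by $e^{c_0(a+b)}$. From now on, letters are taken in the finite family $\mathcal G$ formed by $T_+$, $Y$, the $\Pi$'s and the $\widetilde\Pi$'s. A word has a vector of multiplicities $\nu\in\R_+^{\mathcal G}$. Its length $x=\sum_G\nu_G\lambda_G$ is comparable to $|\nu|$.

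The next result is a saddle-point estimate for semi-large powers, in the spirit of \cite[Section IX.11]{FS09}. We include a proof because we need uniform error terms.

\begin{prp}\label{prp:llt}
There are $\delta,c_1,C>0$ and a function $\Psi$, analytic near $0\in\R^{\mathcal G}$ and vanishing there to order three, such that every nonempty word $\bG$ and every $t\ge1$ satisfy
\begin{equation}\label{eq:upper}
Q_t(\bG)\le Cxt^{-3/2}e^{-c_1x^2/t}\,.
\end{equation}
If moreover $x\le\delta t$, then
\begin{equation}\label{eq:llt}
Q_t(\bG)=\frac x{\sqrt{2\pi t^3}}\exp\Big(-\frac{x^2}{2t}-t\Psi(\nu/t)+O\big(t^{-1/2}+x/t\big)\Big)\,.
\end{equation}
\end{prp}

\begin{proof}
Let $\Lambda(w)=-\sum_G\nu_G\log G(e^{-w^2/2})$. By \eqref{eq:letter}, on a fixed small disc $|w|\le2\delta_1$ we have $\Lambda'(w)=x(1+O(w))$ and $\Lambda''(w)=O(x)$.

Suppose that $x\le\delta t$, with $\delta$ much smaller than $\delta_1$. This forces $t$ to be large, since $x\ge c$. The function $\Phi(w)=tw^2/2-\Lambda(w)$ has a critical point $w_0=x/t+O(x^2/t^2)$, which is an analytic function of $\nu/t$. The relation $\Phi(w_0)=-x^2/2t-t\Psi(\nu/t)$ defines $\Psi$.

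Apply Cauchy's formula on the contour formed by the arc $z=e^{-w^2/2}$, with $w=w_0+\mathrm iv$ and $|v|\le\delta_1$, and by the circular arc joining its endpoints around the negative axis. This contour lies in the slit disc of Lemma \ref{lem:sing}. The circle has radius at least $e^{3\delta_1^2/8}$, so it contributes $O(e^{Cx-3\delta_1^2t/8})$. On the first arc, we integrate by parts; the boundary terms obey the same bound. Hence
$$Q_t(\bG)=\frac1{2\pi\mathrm i}\int e^{\Phi(w)}w\,dw+O(e^{-ct})=\frac1{2\pi t}\int_{-\delta_1}^{\delta_1}\Lambda'(w)e^{\Phi(w)}\,dv+O(e^{-ct})\,,$$
where $c$ does not depend on $\delta$. In the last integral, $\Lambda'(w)=x(1+O(w_0+|v|))$ and $\Phi(w)=\Phi(w_0)-tv^2/2+O(xv^2)$. Since $\Phi(w_0)\ge-\delta^2t$, we obtain \eqref{eq:llt} for $\delta$ small. We also obtain \eqref{eq:upper} in this range.

If $x>\delta t$, we may assume $x\le Ct$, since otherwise $Q_t(\bG)=0$. Then $Q_t(\bG)\le\exp(tw^2/2-cxw)$ for $0\le w\le1$. Taking for $w$ a small multiple of $x/t$ gives $Q_t(\bG)\le e^{-cx^2/t}$. As $x^2/t\ge\delta^2t$, this implies \eqref{eq:upper}.
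\end{proof}

As a first consequence, the splitting is rarely unbalanced.

\begin{lmm}\label{lem:uniform}
For every state with $n\ge1$ and every $j$, we have $\PP(t=j)\le C/n$.
\end{lmm}

\begin{proof}
First suppose that the word has a single letter $G$. Then $Q_n(G)\ge cn^{-3/2}$ by \eqref{eq:llt}. For $1\le j<n$, formulas \eqref{eq:law}, \eqref{eq:lengths} and \eqref{eq:upper} give
$$\PP(t=j)\le C\sqrt n\sum_{h\ge1}\frac{h^2}{(j(n-j))^{3/2}}\exp\Big(-\frac{c\,h^2n}{j(n-j)}\Big)\le\frac Cn\,.$$
For $j=0$, only $h\le2$ contributes, and the same bound holds.

In general, condition on the masses $n_1,\dots,n_\ell$ of the components. The mark falls in the $i$-th one with probability $n_i/n$. In that case $t-n_1-\dots-n_{i-1}$ takes each value in $\{0,\dots,n_i-1\}$ with probability at most $C/n_i$. The corresponding ranges of $t$ are disjoint for different $i$.
\end{proof}

\section{Splitting continuous trees}\label{sec:cont}

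\subsection{Brownian combs}

A continuous function $f$ on $[0,n]$ defines the comb $\KK(f)$ with
$$\pi(s)=f(0)-\min_{[0,s]}f\,,\qquad\eta(s)=f(s)-\min_{[0,s]}f\,,\qquad d=d_f\,.$$
Clearly $\dis(\KK(f),\KK(f'))\le4\|f-f'\|_\infty$. Let $e_1$ be a unit vector of $\R^3$, let $\beta$ be a three-dimensional Brownian bridge from $0$ to $0$ with duration $n$, and set
$$f_{L,n}(s)=\big|(1-s/n)Le_1+\beta(s)\big|\,,\qquad0\le s\le n\,.$$
This is a three-dimensional Bessel bridge from $L$ to $0$. For $L>0$, it has the law of a Brownian motion started at $L$ and conditioned to hit $0$ for the first time at time $n$. For $L=0$, it has the law of $\sqrt n\,\ee(\cdot/n)$; see \cite[Chapters XI and XII]{RY}. With the same $\beta$,
\begin{equation}\label{eq:lip}
\|f_{L,n}-f_{L',n}\|_\infty\le|L-L'|\,.
\end{equation}

Fix $L>0$. With $U\in\R^3$ we associate $x,y,p,r$ by
\begin{equation}\label{eq:coord}
x=|U|=p+r\,,\qquad y=|Le_1-U|=L-p+r\,.
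\end{equation}
These are $1$-Lipschitz functions of $U$. In the coordinates $(p,r)\in[0,L]\times\R_+$, Lebesgue measure on $\R^3$ becomes $(4\pi/L)\,xy\,dp\,dr$. For $0\le t<n$ and $u=n-t$, we set
$$\tau^2=\frac{tu}n\,,\qquad\cE=\frac{\tau^2L^2}{n^2}\,.$$
If $U=(t/n)Le_1+\tau X$, then
\begin{equation}\label{eq:gauss}
\frac{x^2}{t}+\frac{y^2}{u}=\frac{L^2}n+|X|^2\qquad(t>0)\,.
\end{equation}
Given a standard Gaussian vector $\Gamma\in\R^3$, we write $x^*,y^*,p^*,r^*$ for the coordinates \eqref{eq:coord} of $(t/n)Le_1+\tau\Gamma$.

\begin{lmm}\label{lem:cont}
Conditionally on $\Gamma$, let $f_A,f_B$ be independent, with the laws of $f_{x^*,t}$ and $f_{y^*,u}$. Then $\Gl_{p^*,r^*}(\KK(f_A),\KK(f_B))=\KK(f)$, where $f$ has the law of $f_{L,n}$.
\end{lmm}

\begin{proof}
The case $t=0$ is trivial. Otherwise, start from $f=f_{L,n}$. Set $p=L-\min_{[0,t]}f$ and $r=f(t)-\min_{[0,t]}f$. Let $f_A(s)=d_f(s,t)$ for $s\le t$, and let $f_B=f(t+\cdot)$.

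In $\TT_f$, the times $0,t,n$ span a tripod with legs $p,r,L-p$. The function $f_A$ codes the part of the tree visited before $t$, re-rooted at $t$. The function $f_B$ codes the part visited after $t$. Hence $\KK(f)=\Gl_{p,r}(\KK(f_A),\KK(f_B))$, and it remains to identify the laws.

Suppose for a moment that $f$ is a free Brownian motion on $[0,t]$. Apply Pitman's theorem \cite{Pit75} to $s\mapsto f(t)-f(t-s)$. It shows that $f_A(t-\cdot)$ is a three-dimensional Bessel process started at $0$, and that given this process, $r$ is uniform on $[0,x]$, where $x=p+r$. So $(p,r)$ has density proportional to $xe^{-x^2/2t}$, and given $(p,r)$ the path $f_A$ has the law of $f_{x,t}$.

The law of $f_{L,n}$ on $[0,t]$ is obtained by reweighting proportionally to $\mathbf 1_{\{p<L\}}\,ye^{-y^2/2u}$, where $y=f(t)=L-p+r$. The path then continues as an independent copy of $f_{y,u}$. Thus $(p,r)$ has density proportional to $xy\exp(-x^2/2t-y^2/2u)$. By \eqref{eq:gauss}, this is the law of $(p^*,r^*)$.
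\end{proof}

\subsection{A Gaussian coupling}

\begin{lmm}\label{lem:follmer}
Let $X\in\R^3$ have a bounded, compactly supported density $\varphi$ with respect to the standard Gaussian law. Let $\varphi_1$ be a Lipschitz function with compact support, such that $\varphi>0$ almost everywhere on this support. Then $X$ can be coupled with a standard Gaussian vector $\Gamma$ so that, for all $\theta>0$,
$$\EE\,e^{\theta|X-\Gamma|}\le\EE\exp\left(2\theta\,\frac{|\nabla\varphi_1|}{\varphi}(X)+2\theta\,\Big|1-\frac{\varphi_1}{\varphi}(X)\Big|\,\big(|X|+|Z|\big)\right),$$
where $Z$ is a standard Gaussian vector independent of $X$.
\end{lmm}

\begin{proof}
Let $X_s=sX+\beta(s)$, where $\beta$ is an independent bridge of duration $1$. This is an $h$-transform of Brownian motion. It is therefore Markov, and $X_s-\int_0^sv_{s'}ds'$ is a Brownian motion, where $v_s=\EE[(X-X_s)/(1-s)\mid X_s]$. Let $\Gamma$ be the value of this Brownian motion at time $1$, so that $X-\Gamma=\int_0^1v_sds$.

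Given $X_s$, the density of $X$ is proportional to $\varphi(\cdot)\exp(-|\cdot-X_s|^2/(2-2s))$. Write $\varphi=\varphi_1+(\varphi-\varphi_1)$ and integrate the first term by parts. This gives
$$v_s=\EE\left[\frac{\nabla\varphi_1}{\varphi}(X)+\Big(1-\frac{\varphi_1}\varphi(X)\Big)\frac{X-X_s}{1-s}\ \Big|\ X_s\right].$$
Now $(X-X_s)/(1-s)=X+\sqrt{s/(1-s)}\,Z_s$, where $Z_s$ is standard Gaussian and independent of $X$. By the conditional Jensen inequality, $\EE\exp(2\theta\sqrt{1-s}\,|v_s|)$ is at most the right-hand side of the statement. We conclude by Jensen's inequality for the probability measure $ds/(2\sqrt{1-s})$ on $[0,1]$.
\end{proof}

\subsection{Comparison of the two splittings}

\begin{prp}\label{prp:step}
There are $\eps_0,c,C>0$ such that the following holds for every state with $0<L\le\eps_0n$. The data of the splitting can be coupled with a standard Gaussian vector $\Gamma$, independent of $t$, so that
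$$\Xi=a+b+|p_i-p^*|+|\kappa h-r^*|$$
satisfies $\EE[e^{c\Xi}\mid t]\le Ce^{C\cE}$.
\end{prp}

\begin{proof}
We argue conditionally on $t$. We will choose a small $\delta_0\le\delta/4$, then a large $t_0$ and a small $\eps_0\le\delta_0/2$. Constants that multiply $\delta_0$ below do not depend on these choices. By the Cauchy-Schwarz inequality, we may treat $|p_i-p^*|+|\kappa h-r^*|$ and $a+b$ separately.

If $t<t_0$, then $p_i+\kappa h=O(1)$ and $p^*+r^*\le C(1+|\Gamma|)$. If $u<t_0$, the same holds with $L-p_i$ and $L-p^*$ in place of $p_i$ and $p^*$. In both cases an independent $\Gamma$ will do. So in Steps 1 to 4 we assume $t,u\ge t_0$.

\smallskip\noindent\emph{Step 1: lifting the discrete law to $\R^3$.}
Define $0=r_{i0}\le r_{i1}\le\cdots$ by
\begin{equation}\label{eq:cells}
2\int_{p_i}^{p_{i+1}}\int_{r_{ih}}^{r_{i,h+1}}(p+r)(L-p+r)\,dr\,dp=\omega_{ih}\,x_{ih}\,y_{ih}\,.
\end{equation}
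We claim that $r_{ih}=\kappa h+O(1)$. Put $P(r)=(p_i+r+1)(L-p_i+r+1)$. By \eqref{eq:omega} and \eqref{eq:lengths},
$$\sum_{j<h}\omega_{ij}x_{ij}y_{ij}-2\int_{p_i}^{p_{i+1}}\int_0^{\kappa h}(p+r)(L-p+r)\,dr\,dp=O\big(P(0)+(h+1)(L+h+1)\big)=O(P(\kappa h))\,.$$
On the other hand, $\int_{p_i}^{p_{i+1}}(p+r)(L-p+r)\,dp\ge cP(\kappa h)$ whenever $r\ge\max(1,\kappa h/2)$. The claim follows.

Let the \emph{cell} $(i,h)$ be the set of $U\in\R^3$ with $p_i\le p<p_{i+1}$ and $r_{ih}\le r<r_{i,h+1}$. The cells tile $\R^3$ up to a null set, and their volumes are proportional to $\omega_{ih}x_{ih}y_{ih}$. Given the data, let $U$ be uniform in the cell $(i,h)$, and write $U=(t/n)Le_1+\tau X$. Its coordinates satisfy
\begin{equation}\label{eq:close}
p=p_i+O(1)\,,\quad r=\kappa h+O(1)\,,\quad x=x_{ih}+O(1)\,,\quad y=y_{ih}+O(1)\,.
\end{equation}
By \eqref{eq:law}, the Lebesgue density of $X$ is proportional to $\psi_A\psi_B$, where on the cell $(i,h)$
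$$\psi_A=\frac{\sqrt{2\pi t^3}\,Q_t(\bA_{ih})}{x_{ih}}\,,\qquad\psi_B=\frac{\sqrt{2\pi u^3}\,Q_u(\bB_{ih})}{y_{ih}}\,.$$
This density is bounded and compactly supported. Cells with $x_{ih}=0$ have zero volume and zero probability.

\smallskip\noindent\emph{Step 2: smoothing.}
Let $\nu_A(U)$ count the letters $G_1,\dots,G_{i-1}$, a fraction $(p-p_i)/\lambda_{G_i}$ of $G_i$, and $r/(2\kappa)$ letters $Y$. Let $\nu_B(U)$ count the remaining fraction of $G_i$, the letters $G_{i+1},\dots,G_\ell$, and $r/(2\kappa)$ letters $Y$. These vectors are Lipschitz in $U$ and have lengths exactly $x$ and $y$. They are within $O(1)$ of the multiplicities of $\bA_{ih}$ and $\bB_{ih}$. Set
$$g_A=t\Psi(\nu_A/t)\,,\qquad g_B=u\Psi(\nu_B/u)\,,\qquad W=1+\sqrt\cE+|X|\,.$$
Note that $\tau x/t\le W$ and $\tau y/u\le W$. On the ball $\{x\le\delta_0t\}$, Proposition \ref{prp:llt} yields
\begin{equation}\label{eq:smooth}
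\psi_A=\exp\Big(-\frac{x^2}{2t}-g_A+O\big(1\wedge\tfrac W\tau\big)\Big)\,,\qquad|\nabla_Xg_A|\le\frac{C\tau x^2}{t^2}\le C\min\Big(\delta_0W,\frac{W^2}\tau\Big)\,.
\end{equation}
The same holds for $\psi_B,g_B$ on the ball $\{y\le\delta_0u\}$, with $y,u$ in place of $x,t$. Both balls contain $\mathcal O=\{|X|\le\delta_0\tau/2\}$, which contains $\{|X|\le1\}$ if $t_0$ is large.

\smallskip\noindent\emph{Step 3: tails.}
We show that
\begin{equation}\label{eq:tails}
\EE[e^{cW^2}\mid t]\le Ce^{C\cE}\,.
\end{equation}
Assume $t\le u$, the other case being symmetric. Then $t/2\le\tau^2\le t$, and therefore
$$|X|^2/4-2\cE\le x^2/t\le2|X|^2+4\cE\,.$$
By \eqref{eq:upper}, we have $\psi_A\le C\exp(C\cE-c_1|X|^2/8)$ everywhere. By \eqref{eq:smooth}, we have $\psi_A\ge ce^{-C\cE}$ for $|X|\le1$.

Let $S_0\le\eps_0^2u$ be the value of $y^2/2u+g_B$ at $X=0$. The increment of $y^2/2u$ between $0$ and $X$ is $-\sqrt\cE\,\langle X,e_1\rangle+\tau^2|X|^2/2u$. If $y\le\delta_0u$, the increment of $g_B$ is at most $C\delta_0W|X|$ in absolute value, by \eqref{eq:smooth} and convexity of the ball. Hence $\psi_B\ge ce^{-S_0-C\cE}$ for $|X|\le1$, and
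$$\psi_B\le C\exp\big(-S_0+\sqrt\cE|X|+C\delta_0W|X|\big)$$
for $y\le\delta_0u$. This upper bound also holds for $y>\delta_0u$, provided $\eps_0^2\le c_1\delta_0^2/2$, since then \eqref{eq:upper} gives $\psi_B\le Ce^{-c_1\delta_0^2u/2}\le Ce^{-S_0}$.

Choose $\delta_0$ small compared with $c_1$. The lower bounds control the normalizing constant, and we find that the density of $X$ is at most $C\exp(C\cE-c|X|^2)$. This proves \eqref{eq:tails}.

\smallskip\noindent\emph{Step 4: the coupling.}
Let $\varphi$ be the density of $X$ with respect to the standard Gaussian law. By \eqref{eq:gauss} and \eqref{eq:smooth}, there is a number $z_0>0$ such that
$$\varphi=z_0\exp\big(-g_A-g_B+O(1\wedge W/\tau)\big)\qquad\text{on }\mathcal O\,.$$
Let $\varphi_1$ be the product of $z_0e^{-g_A-g_B}$ with a $(C/\tau)$-Lipschitz cutoff, equal to $1$ on $\frac12\mathcal O$ and to $0$ outside $\mathcal O$. Outside $\frac12\mathcal O$ we have $W/\tau\ge\delta_0/4$. Thus, on the whole of $\{\varphi>0\}$,
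$$\frac{|\nabla\varphi_1|}\varphi\le\frac{CW^2}\tau\,,\qquad\Big|1-\frac{\varphi_1}\varphi\Big|\le\frac{CW}\tau\,.$$
Apply Lemma \ref{lem:follmer} with $\theta=c\tau$, sampling $\Gamma$ given $(t,X)$ independently of everything else. For $c$ small, \eqref{eq:tails} gives
$$\EE\big[e^{c\tau|X-\Gamma|}\mid t\big]\le\EE\big[e^{CcW(W+|Z|)}\mid t\big]\le Ce^{C\cE}\,.$$
By \eqref{eq:close}, $|p_i-p^*|+|\kappa h-r^*|\le2\tau|X-\Gamma|+O(1)$, as required.

\smallskip\noindent\emph{Step 5: the bound on $a+b$.}
We always have $a+b\le u$, so we may assume that $u$ is larger than any given constant. Let $\widetilde\bB_{ih}$ be the word $\bB_{ih}$ with $\Pi$ replaced by $\widetilde\Pi$. If $y_{ih}\le2\delta_0u$, then by \eqref{eq:llt},
$$\EE\big[e^{c_0(a+b)}\mid i,h,t\big]\le C\,\frac{Q_u(\widetilde\bB_{ih})}{Q_u(\bB_{ih})}\le C\,.$$
This case always occurs if $t<t_0$, because then $y_{ih}\le\eps_0n+O(1)$. If $t\ge t_0$ and $y_{ih}>2\delta_0u$, then $\tau|X|\ge\delta_0u/2$. Since $\tau^2\le u$, we get $a+b\le u\le C|X|^2$, and \eqref{eq:tails} applies.
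\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Coupling of forests}

Long segments with little mass produce larger errors. To account for this, for $\eps\in(0,1)$ we introduce
$$V(L,n)=\max_{0\le w\le\eps}\,(2wL-w^2n)\,.$$
This function is $2\eps$-Lipschitz in $L$ and $\eps^2$-Lipschitz in $n$. It is at most $L^2/n$, with equality if $L\le\eps n$. It is at least $\eps^2n$ if $L\ge\eps n$.

\begin{prp}\label{prp:ind}
There are positive constants $\eps,K,\gamma,J,M$ such that, for every state $(\bG,n)$, the forest $\FF$ can be coupled with a numbering of its units and a bridge $\beta$ so that $D=\dis(\KK(\FF),\KK(f_{L,n}))$ satisfies
\begin{equation}\label{eq:ind}
\EE\,e^{\gamma D}\le M(n+1)^Je^{\gamma KV(L,n)}\,.
\end{equation}
\end{prp}

\begin{proof}
We use induction on $n$, setting $D=0$ for the empty state. The constants will be chosen in the order of the statement, with $\eps\le\eps_0$, $\gamma\le1$ and $M\ge1$.

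Suppose first that $L>\eps n$. Take $\beta$ independent of $\FF$, and any numbering. By (H2), $D\le C(n+\|\beta\|_\infty)$. Hence $\EE e^{\gamma D}\le C_1e^{C_1\gamma n}$, and \eqref{eq:ind} holds if $K\ge C_1/\eps^2$ and $M\ge C_1$.

Suppose now that $0<L\le\eps n$. Sample the data and $\Gamma$ as in Proposition \ref{prp:step}. Let $x',y'$ be the lengths of the words of $\FF_A,\FF_B$. Since $\Xi\ge b\ge1$, \eqref{eq:lengths} gives
\begin{equation}\label{eq:xy}
|x'-x^*|+|y'-y^*|\le C\Xi\,.
\end{equation}
The masses $t$ and $u-b$ are less than $n$. Conditionally on the data and $\Gamma$, apply the induction hypothesis independently to the two states. This produces $\FF_A,\FF_B$, numberings of their units, bridges $\beta_A,\beta_B$, and errors $D_A,D_B$. The forest $\FF$ is rebuilt from these pieces, and inherits a numbering through Lemma \ref{lem:discrete}.

Let $f_A$ be the path $f_{x^*,t}$ built from $\beta_A$. Using a further independent bridge $\beta'$ of duration $u$, let $f_B$ coincide with $f_{y^*,u}$ on $[0,b]$. Continue it on $[b,u]$ by the path $f_{f_B(b),u-b}$ built from $\beta_B$. By the Markov property of Bessel bridges, $f_B$ has the law of $f_{y^*,u}$, conditionally on the data and $\Gamma$. By Lemma \ref{lem:cont},
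$$\Gl_{p^*,r^*}(\KK(f_A),\KK(f_B))=\KK(f)\,,$$
where $f$ has the law of $f_{L,n}$. After enlarging the probability space, we may write $f=f_{L,n}$ for a bridge $\beta$.

Let us bound $D$. Since $y^*\le Cu+C\Xi$, we have
$$\sup_{[0,b]}|f_B-y^*|\le\frac{by^*}u+\sup_{[0,b]}|\beta'|\le C\Xi+R_1\,,\qquad R_1=\Big(\sup_{[0,b]}|\beta'|-b\Big)^+.$$
Conditionally on the data and $\Gamma$, the variable $R_1$ has uniformly exponential tails and is independent of $D_A,D_B$. The comb $b\cdot\KK(f_{y',u-b})$ is coded by the path which stays at $y'$ during $[0,b]$ and then follows $f_{y',u-b}$. By \eqref{eq:lip} and \eqref{eq:xy}, this path is within $C\Xi+R_1$ of $f_B$. Likewise, $f_{x',t}$ is within $C\Xi$ of $f_A$. Lemma \ref{lem:discrete} and \eqref{eq:glue} now give
\begin{equation}\label{eq:rec}
D\le\max(D_A,D_B)+C_2(\Xi+R_1)\,.
\end{equation}

Next we bound the values of $V$ for the two new states. With $\theta=t/n>0$, we have $x^*/\sqrt t\le\sqrt{\theta L^2/n}+\sqrt{1-\theta}\,|\Gamma|$ and $\cE=\theta(1-\theta)L^2/n$. By the Cauchy-Schwarz inequality,
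$$\frac{(x^*)^2}t\le\frac{1+\theta}2\,\frac{L^2}n+(1+\theta)|\Gamma|^2\le\frac{L^2}n-\frac\cE2+2|\Gamma|^2\,.$$
The same bound holds for $(y^*)^2/u$. Using \eqref{eq:xy} and the Lipschitz properties of $V$, and enlarging $C_2$, we obtain
\begin{equation}\label{eq:V}
\max\big(V(x',t),V(y',u-b)\big)\le V(L,n)-\frac\cE2+2|\Gamma|^2+C_2\eps\,\Xi\,.
\end{equation}
This also holds when $t=0$.

By Proposition \ref{prp:step}, we can write $\Xi\le C_3\cE+R_2$, where $R_2\ge0$ has uniformly exponential tails given $t$. The constants $C_1,C_2,C_3$ do not depend on $\eps,K,\gamma,J,M$. Choose $\eps\le1/(4C_2C_3)$, and then $K\ge\max(4C_2C_3,C_1/\eps^2)$. Thus $C_2(1+\eps K)C_3\le K/2$, and the terms in $\cE$ coming from $\Xi$ are absorbed by the term $-\cE/2$ in \eqref{eq:V}.

Bound $e^{\gamma\max(D_A,D_B)}$ by $e^{\gamma D_A}+e^{\gamma D_B}$, and use \eqref{eq:rec}, the induction hypothesis and \eqref{eq:V}. This gives
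$$\EE[e^{\gamma D}\mid t]\le M\big((t+1)^J+u^J\big)e^{\gamma KV(L,n)}\,\EE\Big[e^{\gamma(2K|\Gamma|^2+C_2R_1+C_2(1+\eps K)R_2)}\ \Big|\ t\Big]\,.$$
Choose $\gamma$ so small that the last expectation is at most $2$. By Lemma \ref{lem:uniform},
$$\EE\big[(t+1)^J+u^J\big]\le\frac{2C}n\sum_{j=1}^nj^J\le\frac{4C}{J+1}(n+1)^J\,.$$
Taking $J\ge8C$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
Apply Proposition \ref{prp:ind} to the word with the single letter $T_+$. Here $L=\lambda_{T_+}$ is a constant, so $V(L,n)=O(1)$. By \eqref{eq:lip}, replacing $f_{L,n}$ with $f_{0,n}=\sqrt n\,\ee(\cdot/n)$ changes $D$ by $O(1)$. The component $d$ of the combs controls distances between units, and $\eta$ controls distances to the root. The result follows after dividing $\gamma$ by $2$.
\end{proof}

\subsection{The case of unordered trees}

\begin{proof}[Proof of Theorem \ref{thm:main}]
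In Proposition \ref{prp:PS}, let $\zeta_v$ be the size of $\mathfrak d_v$, and set $m_v=(\xi_v+\zeta_v)/\Delta$. This is an integer, because $\xi_v+\zeta_v$ is the sum of the out-degrees of $v$ and of the vertices of $\mathfrak d_v$. Assumptions (H1) to (H3) hold, and $\kappa=c_\Omega/\sqrt\Delta$. The decorated tree has $n$ vertices exactly when the mass is $(n-1)/\Delta$.

Apply Theorem \ref{thm:GW} with this mass, and let $D$ be the supremum appearing there. Sample the forests $\mathfrak d_v$ conditionally on the pairs $(\xi_v,m_v)$. Each vertex $v$ of the Galton-Watson tree owns $\Delta m_v$ vertices, namely its $\xi_v$ children and the vertices of $\mathfrak d_v$. They are within distance $1+\zeta_v$ of $v$, and every non-root vertex is owned exactly once. Assign $\Delta$ of them to each unit of $v$, and list the non-root vertices in the order of the units. Then
$$D_n\le\sqrt\Delta\,D+C\big(1+\max_v\zeta_v\big)+2\max\ee\,,$$
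where the last term accounts for replacing $\sqrt{n-1}$ with $\sqrt n$.

The conditioning event has probability at least $cn^{-3/2}$, so $\PP(\max_v\zeta_v>x)\le Cn^{5/2}e^{-cx}$. Moreover, $\max\ee$ has Gaussian tails. Markov's inequality for $e^{\gamma D}$ now gives the bound on $D_n$.

Finally, pairing $v_{\lceil(n-1)s\rceil}$ with the point of $\TT_\ee$ coded by $s$ defines a correspondence with distortion $D_n/\sqrt n$. It supports a coupling of the measure on $\TT_\ee$ with the uniform measure on non-root vertices. The distance in \eqref{eq:GHP} is thus at most $D_n/\sqrt n+1/n$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Thin branches of the CRT}

The CRT has many balls which are too light to be imitated by a graph. This is an analog of the classical Erd\H os-R\'enyi obstruction for random walks.

\begin{proof}[Proof of {\rm(i)}]
Let $r=\log n/(50a^2)$ and $h=ar/\sqrt n$. Place at least $n/r$ non-overlapping intervals of length $r/(4n)$ in $[1/4,3/4]$. Call an interval \emph{steep} if the path increases by more than $h$ over its first half, and decreases by more than $h$ over its second half.

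For Brownian motion, the intervals are steep independently, each with probability at least $e^{-10a^2r}=n^{-1/5}$ for large $n$. By the Chernoff bound and the Borel-Cantelli lemma, almost surely there are $k\ge n^{3/4}$ steep intervals for all large $n$. The same is true for $\ee$, since its increments on $[1/4,3/4]$ have a law absolutely continuous with respect to that of Brownian increments.

Let $x_j\in\TT_\ee$ be coded by the time at which $\ee$ attains its maximum over the $j$-th steep interval. The ball $B(x_j,h)$ is coded only by times interior to this interval. These $k$ balls are therefore disjoint, and each has mass at most $r/(4n)$.

Suppose that $an^{-1/2}H$ and $\TT_\ee$ are embedded in a common space, with Hausdorff and Prokhorov distances less than $h/4$. Choose a vertex $y_j$ within $h/4$ of $x_j$. The ball of $H$ with center $y_j$ and graph radius $r/2$ has at least $r/2$ vertices. Every point of $\TT_\ee$ within $h/4$ of this ball lies in $B(x_j,h)$. Hence these balls of $H$ are disjoint, and the Prokhorov inequality for their union reads
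$$\frac{kr}{2n}\le\frac{kr}{4n}+\frac h4\,.$$
This means $k\le a\sqrt n$, which is false for large $n$.
\end{proof}

\subsection{Counting subtrees of a given height}

For a rooted tree $\TT$, discrete or real, let $N_h(\TT)$ be the largest number of disjoint sets of height at least $h$, each consisting of a point and all its descendants. For a discrete tree and an integer $r$, the number $N_r$ counts the vertices whose subtree has height exactly $r$.

\begin{lmm}\label{lem:stable}
Let each of $\TT,\TT'$ be a rooted $\R$-tree or a rooted discrete tree with unit edges. If $\dgh(\TT,\TT')<D$, $h>3D+2$ and $N_h(\TT)\ge3$, then $N_{h-3D-2}(\TT')\ge N_h(\TT)-1$.
\end{lmm}

\begin{proof}
In each of $N_h(\TT)$ disjoint subtrees, choose a point $x_i$ at height at least $h$ in that subtree. For $j,l\ne i$, the distance from $x_i$ to the geodesic $[x_j,x_l]$ is at least $h$. This distance equals $\frac12(d(x_i,x_j)+d(x_i,x_l)-d(x_j,x_l))$.

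A correspondence with distortion less than $2D$ thus gives points $x_i'\in\TT'$, each at distance at least $h-3D$ from the subtree spanned by the others. On the path from $x_i'$ to this subtree, choose $z_i\in\TT'$ at a distance from $x'_i$ between $h-3D-2$ and $h-3D-1$. The sets of points whose path to this subtree goes through $z_i$ are disjoint for different $i$. At most one of them contains the root. Each of the others consists of $z_i$ and its descendants.
\end{proof}

\begin{lmm}\label{lem:countCRT}
Almost surely, $N_h(\TT_\ee)=1/(2h^2)+O(h^{-3/2})$ as $h\to0$, with a random implicit constant.
\end{lmm}

\begin{proof}
We use the renewal structure of \cite{NP89}. Call \emph{cycle} a rise of at least $h$ followed by a fall of at least $h$. Along a Brownian motion, wait alternately for a rise of $h$ above the current minimum and for a fall of $h$ below the current maximum, restarting the extrema each time. By L\'evy's theorem, the waiting times are independent and distributed as the exit time from $[-h,h]$. They have mean $h^2$ and exponential tails at this scale.

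Take $h=j^{-1/2}$ with $j\to\infty$. By the Chernoff bound and the Borel-Cantelli lemma, almost surely the number of cycles completed by time $s$ is $s/(2h^2)+O(h^{-3/2})$, locally uniformly in $s$. The largest number of successive cycles inside an interval differs by at most $2$ from the increment of this count, and it is monotone in $h$. It is therefore $|I|/(2h^2)+O(h^{-3/2})$ for every interval $I$, as $h\to0$.

Apply this to the first positive excursion of duration larger than $1$, and rescale. We find that $\ee$ has $1/(2h^2)+O(h^{-3/2})$ successive cycles. This number lies between $N_h(\TT_\ee)$ and $N_{h'}(\TT_\ee)$ for every $h'<h$, which gives the result.
\end{proof}

The discrete count has a logarithmic correction. Corrections of this type are familiar from the study of heights of trees \cite{FO82,BF12}.

\begin{lmm}\label{lem:countT}
Let $r=\lfloor n^{1/20}\rfloor$. With probability tending to $1$,
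$$N_r(\bT_n)=\frac n{2c_\Omega^2\,\big(r+\alpha_\Omega\log r+O(1)\big)^2}\,.$$
\end{lmm}

\begin{proof}
Let $q_j$ be the probability that the unconditioned decorated tree of Proposition \ref{prp:PS} has height at least $j$. Then $q_j\to0$, and $q_j\ge c/j$ by Kolmogorov's estimate for the underlying Galton-Watson tree. Since $\zeta$ has exponential tails, $1-q_{j+1}=\EE[(1-q_j)^\xi]+O(e^{-cj})$. Expanding, we get
$$\frac1{q_{j+1}}-\frac1{q_j}=\frac{\sigma^2}2+\frac{\sigma^4}4\alpha_\Omega\,q_j+O(q_j^2)\,.$$
Summing first gives $q_j=2/(\sigma^2j)+O(j^{-2}\log j)$. Summing again gives $2/(\sigma^2q_j)=j+\alpha_\Omega\log j+O(1)$. Consequently,
\begin{equation}\label{eq:q}
q_r-q_{r+1}=\frac{\sigma^2}2q_r^2\,\big(1+O(1/r)\big)=\frac2{\sigma^2\,(r+\alpha_\Omega\log r+O(1))^2}\,.
\end{equation}

Build the tree in depth-first order from an infinite i.i.d.\ sequence $(\xi_j,\mathfrak d_j)$. Let $M=r^8$. Let $I_j$ be the indicator that the decorated tree starting at index $j$ has height $r$ and at most $M$ Galton-Watson vertices. It depends only on the entries $j,\dots,j+M-1$. The size of a critical Galton-Watson tree exceeds $M$ with probability $O(M^{-1/2})$, so $\EE I_j=q_r-q_{r+1}+O(r^{-4})$.

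Apply Hoeffding's inequality in each residue class modulo $M$, and Bernstein's inequality to the $\zeta_j$. With probability $1-o(n^{-3/2})$, for all $k\le n$ we have $\zeta_k<r$ and
$$\Big|\sum_{j\le k}I_j-k\,\EE I_1\Big|\le\sqrt{nM}\log n\,,\qquad\Big|\sum_{j\le k}(\zeta_j-\EE\zeta)\Big|\le\sqrt n\log n\,.$$
These bounds thus hold with probability tending to $1$ after conditioning on size $n$.

In that case the Galton-Watson tree has $k=n/(1+\EE\zeta)+O(\sqrt n\log n)$ vertices, and no vertex of a decoration has a subtree of height $r$. Subtrees of height exactly $r$ are disjoint, so at most $n/M$ of them are missed by the $I_j$. Hence
$$N_r(\bT_n)=\frac{n\,(q_r-q_{r+1})}{1+\EE\zeta}+O\big(n/r^4\big)\,.$$
We conclude by \eqref{eq:q} and \eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $\TT'=(\sqrt n/c_\Omega)\TT_\ee$ and $D=|\alpha_\Omega|\log n/100$. By Lemma \ref{lem:countCRT}, with probability tending to $1$ we have $N_h(\TT')=n/(2c_\Omega^2h^2)+O(n^{3/4})$ for both values $h=r\pm(3D+2)$. If $\dgh(\bT_n,\TT')<D$, Lemma \ref{lem:stable} gives
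$$N_{r+3D+2}(\TT')-1\le N_r(\bT_n)\le N_{r-3D-2}(\TT')+1\,.$$
Since $n^{3/4}=o(n/r^3)$, Lemma \ref{lem:countT} then implies $|\alpha_\Omega|\log r\le3D+O(1)$. This is false for large $n$, because $\log r\sim(\log n)/20$. Both counting lemmas concern only the marginal laws, so the conclusion holds for any coupling.
\end{proof}

\section{Final comments}

The rate transfers to unrooted trees. Consider a uniform unlabeled unrooted tree with $n$ vertices and degrees in $\Omega+1$. By \cite[Theorem 1.3]{Stu19}, up to an exponentially small error in total variation, it is obtained by attaching a tree with $n-K_n$ edges to the root of $\bT_{K_n}$, where $K_n$ is a random size and $n-K_n$ is tight. Applying Theorem \ref{thm:main} conditionally on $K_n$, we get a coupling with the CRT for which $\frac{\sqrt n}{\log n}\dghp$ is tight. By Theorem \ref{thm:lower}(i), this order is optimal.

Two questions are left open. First, when $\alpha_\Omega=0$ we have determined the rate for $\dghp$, but we have only an upper bound for $\dgh$. We do not know whether any set $\Omega$ has $\alpha_\Omega=0$, although the analogous constant does vanish for the geometric offspring distribution. Second, the numbering in Theorem \ref{thm:GW} is produced by the splitting procedure, and is not the lexicographical order. This is immaterial for unordered trees, but our argument does not give a logarithmic coupling for the contour process of a plane Galton-Watson tree.

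\end{document}
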